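\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp well-posedness for MKG in 2D]{\bf Sharp well-posedness for the (2+1)-dimensional Maxwell-Klein-Gordon equations in temporal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Maxwell-Klein-Gordon system on $\R^{1+2}$ in temporal gauge is globally and unconditionally well-posed in $H^s\times H^{s-1}$ for every $s>\frac12$, and that norm inflation occurs for every $s\le\frac12$. If the scalar field and the two Helmholtz components of the potential have different Sobolev exponents, we determine the range of analytic local well-posedness up to its boundary. The main tool is a null form estimate in which only the potential has to disperse.
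\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent We study the Maxwell-Klein-Gordon system
\begin{equation}\label{MKG}
\partial^\alpha F_{\alpha\beta}=-\im(\phi\overline{D_\beta\phi})\,,\qquad D^\alpha D_\alpha\phi=m^2\phi
\end{equation}
for a complex field $\phi$ and a real potential $(A_0,A)$, $A=(A_1,A_2)$, on $\R^{1+2}$ with signature $(-,+,+)$. Here $m\in\R$, $D_\alpha=\partial_\alpha+iA_\alpha$ and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. We write $\Box=-\partial_t^2+\Delta$ and
$$\psi=D_0\phi\,,\qquad\rho=\im(\phi\bar\psi)\,,\qquad j=\im(\bar\phi\nabla\phi)+A|\phi|^2\,.$$
The gauge transformations $(\phi,A_\alpha)\mapsto(e^{-i\chi}\phi,A_\alpha+\partial_\alpha\chi)$ preserve (\ref{MKG}), and our results concern the temporal gauge $A_0=0$. Let $P$ be the projection onto divergence-free fields, $A^{df}=PA$ and $A^{cf}=A-PA$. In this gauge the system reads
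\begin{equation}\label{T}
\partial_tA^{cf}=\nabla\Delta^{-1}\rho\,,\qquad\Box A^{df}=Pj\,,\qquad\partial_t^2\phi=(\nabla+iA)^2\phi-m^2\phi\,.
\end{equation}
The Sobolev exponents of $\phi$, $A^{df}$ and $A^{cf}$ are called $s$, $r$ and $l$.

We recall the earlier results. In 3+1 dimensions Klainerman and Machedon \cite{KM} found the null structure and proved global well-posedness for finite energy. Machedon and Sterbenz \cite{MS} obtained an almost optimal local result. Keel, Roy and Tao \cite{KRT} proved global well-posedness for $s=r>\frac{\sqrt3}2$, and Gavrus \cite{G} sketched an extension to $s=r>\frac56$. For unconditional uniqueness see \cite{MN} and \cite{P1}.

In 2+1 dimensions Moncrief \cite{M} constructed global solutions for $H^2$ data. Czubak and Pikula \cite{CP} proved local well-posedness in Coulomb gauge in a region which contains $\frac12<s=r\le1$. Pecher \cite{P2} reached $s=\frac12+$, $r=\frac14+$ in the Coulomb and Lorenz gauges, under conditions which include $\frac s2-\frac18<r<2s-\frac34$. For the temporal gauge, Pecher \cite{P} proved local well-posedness under conditions which include $l\ge s>\frac12+\frac l8$. They force $s>\frac47$, and $s>\frac7{12}$ if $s=r=l$. He obtained unconditional uniqueness for $s=r=l=1$. We know of no earlier result on global existence or unconditional uniqueness below the energy norm in this dimension.

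Here we show that for $s=r=l$ local existence, global existence and unconditional uniqueness all hold for $s>\frac12$, and that the problem is ill-posed for $s\le\frac12$. We also find the optimal region of triples $(s,r,l)$ for the local theory, up to its boundary.

As in \cite{KM}, we reach the temporal gauge from a gauge of Coulomb type. The global result uses the $I$-method \cite{CKSTT}, with a modified energy like that of \cite{KRT}. The idea of strengthening this method by estimates on long time intervals is due to Roy \cite{R} and Dodson \cite{D}. In our problem the potential carries no charge, so that its high frequencies stay close to free waves much longer than those of $\phi$. Lemma \ref{Null} is designed to exploit this. For uniqueness we use that the current has $L^1$ character, a feature of high-high interactions which also plays a role in \cite{KT} and \cite{MS}.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\|\cdot\|=\|\cdot\|_2$, and $\|u\|_*=\sup_t\|u(t)\|$. The spatial Fourier transform is $\widehat f$. The letters $\lambda,\mu,\nu,M,N$ denote dyadic numbers $\ge1$. Let $P_{\le\lambda}$ have the symbol $\varphi(\xi/\lambda)$, where $\varphi$ is smooth, radially nonincreasing, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{>\lambda}=1-P_{\le\lambda}$, $P_1=P_{\le1}$, $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$, and $f_\lambda=P_\lambda f$, etc. A function has frequency $\lambda$ if its Fourier support lies in that of $P_\lambda$.

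Fix $0<\tilde\epsilon<1$. Following \cite{P}, let $\K^l$ be the space of real curl-free fields $a$ with $\widehat a\in L^1_{loc}$ and $|\nabla|^{\tilde\epsilon}a\in H^{l-\tilde\epsilon}$. This allows nonzero total charge. The phase space is
$$(\phi,\partial_t\phi,A^{df},\partial_tA^{df},A^{cf})\in\Dd^{s,r,l}:=H^s\times H^{s-1}\times PH^r\times PH^{r-1}\times\K^l\,,$$
and $\partial_tA^{cf}$ is determined by (\ref{T}). Data and solutions are called smooth if they belong to $\Dd^{k,k,k}$, respectively $C^0_t\Dd^{k,k,k}$, for all $k$. By time reversal we only consider $t\ge0$.

\begin{theorem}\label{Main}
Assume $s>\frac12$ and
\begin{align}
\label{cr}\max(\tfrac14,\tfrac s2-\tfrac18,s-1)&<r<\min(2s-\tfrac14,s+1)\,,\\
\label{cl}\max(0,s-1)&<l<\min(4s-\tfrac32,2s-\tfrac14,s+1)\,.
\end{align}
1. For every open ball in $\Dd^{s,r,l}$ there is $T>0$ such that all smooth data in the ball have smooth solutions of (\ref{T}) on $[0,T]$. The solution map extends uniquely to a bounded real-analytic map from the ball to $C^0([0,T],\Dd^{s,r,l})$.\\
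2. If $r>\frac12$, then $T$ can be taken arbitrarily large.\\
3. If $r,l>\frac12$, the solution satisfies (\ref{T}) in the sense of distributions, and it is the only such solution in $C^0([0,T],\Dd^{s,r,l})$ with the given data.
\end{theorem}

\begin{theorem}\label{Sharp}
1. Let $s<\frac12$, or $s=\frac12\le l$. For all $t,\delta>0$ there is a smooth solution with data $(\phi_0,0,0,0,0)$ such that $\|\phi_0\|_{H^s}<\delta$ and $\|\dv A(t)\|_{H^{l-1}}>\delta^{-1}$.\\
2. Suppose that for some $T>0$ the solution map extends to a $C^3$ map from a neighbourhood of $0$ in $\Dd^{s,r,l}$ to $C^0([0,T],\Dd^{s,r,l})$. Then $s\ge\frac12$, and (\ref{cr}), (\ref{cl}) hold with $\le$ in place of $<$.
\end{theorem}

\begin{Cor}
Consider (\ref{T}) for data $(\phi,A)(0)\in H^s$, $\partial_t(\phi,A)(0)\in H^{s-1}$ with $\dv\partial_tA(0)=\rho(0)$. If $s>\frac12$, there is exactly one solution in $C^0(\R,H^s)\cap C^1(\R,H^{s-1})$, and it depends continuously on the data on bounded time intervals. If $s\le\frac12$, the solution map is discontinuous at $0$.
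\end{Cor}
\noindent This is the case $s=r=l$. The low frequencies of $A^{cf}$ and $\partial_tA^{cf}$ stay in $L^2$, because charge conservation $\partial_t\rho=-\dv j$ gives $\partial_t^2A^{cf}=-(1-P)j$.

\medskip\noindent{\bf Remarks:}
\begin{itemize}
\item Theorem \ref{Main} covers all exponents admitted in \cite{P}. The lowest choice is now $s=\frac12+$, $r=\frac14+$, $l=0+$.
\item If $\min(r,l)\le\frac12$, solutions are defined as limits of smooth solutions. Their gauge transforms are the unique solutions of (\ref{half}) below in the iteration space.
\item We do not decide the boundary points of the region, except those covered by Theorem \ref{Sharp}.1. Global existence for $\frac14<r\le\frac12$ also remains open.
\end{itemize}

We now collect the basic estimates. All Sobolev product estimates below follow by summing Bernstein's inequality
\begin{equation}\label{Bern}
\|P_\nu(f_Mg_{M'})\|\ls\min(\nu,M,M')\|f_M\|\|g_{M'}\|\,.
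\end{equation}
For a right-continuous $u:J\to L^2$ on an interval $J$, with profile $u^\sharp(t)=e^{\mp it|\nabla|}u(t)$, let
$$\|u\|_{V_\pm(J)}=\|u\|_*+\sup_{t_0<\dots<t_n}\Big(\sum_k\|u^\sharp(t_k)-u^\sharp(t_{k-1})\|^2\Big)^{\frac12}\,.$$
Let $Y^s_\pm(J)$ be the Banach space of $u\in C^0(J,H^s)$ with $\sum_\lambda\lambda^{2s}\|u_\lambda\|^2_{V_\pm(J)}<\infty$. Our estimates hold for all combinations of signs, so we usually omit them. We use four standard facts, cf. \cite[Section 2]{HHK}.
\begin{itemize}
\item[(V1)] If $(\partial_t\mp i|\nabla|)u=F\in L^1_tL^2_x$ and $t_0\in J$, then
$$\|u\|_V\ls\|u(t_0)\|+\sup_{\|v\|_V\le1}\Big|\int_J\!\int F\bar v\Big|\,,\qquad\|u\|_V^2\ls\|u\|_*\big(\|u\|_*+\|F\|_{L^1_tL^2_x}\big)\,.$$
\item[(V2)] Up to an absolute constant, $\|u\|_V^2$ is subadditive with respect to partitions of $J$ and to Littlewood-Paley decompositions.
\item[(V3)] For $J=\R$ let $Q_{<d}$ smoothly restrict the time frequencies of $u^\sharp$ to $[-d,d]$, and let $Q_{\ge d}=1-Q_{<d}$. These operators are bounded on $V$ and $L^p_tL^2_x$, and $\|Q_{\ge d}u\|_{L^2_{tx}}\ls d^{-1/2}\|u\|_V$.
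\item[(V4)] If a continuous seminorm $S$ on $L^2$ satisfies $\|S(e^{\pm it|\nabla|}f)\|_{L^4_t}\le C\|f\|$, then $\|S(u)\|_{L^4_t}\ls C\|u\|_V$. This follows from the embedding $V^2_{-,rc}\subset U^4$ \cite[Cor. 2.6]{HHK}.
\end{itemize}
We also need the improved Strichartz estimate of Klainerman and Tataru \cite{KT}. If $\widehat f$ is supported where $|\xi|\sim\lambda$ and in a square of side $\mu\ls\lambda$, then
\begin{equation}\label{Str}
\|e^{\pm it|\nabla|}f\|_{L^4_tL^\infty_x}\ls\mu^{\frac12}\lambda^{\frac14}\|f\|\,.
\end{equation}
Indeed, we may assume $\mu\ll\lambda$. Van der Corput's lemma in the direction orthogonal to the centre of the square bounds the kernel by $\mu(\lambda/|t|)^{1/2}$. Then $TT^*$ and the Hardy-Littlewood-Sobolev inequality give (\ref{Str}).

The next lemma is a bilinear relative of the $L^p_xL^2_t$ estimate used in \cite{P}.
\begin{lemma}\label{Int}
Let $|J|\le1$, $\epsilon>0$, and let $u,v$ have frequencies $M\le M'$. Then
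$$\Big\|P_\lambda\int_Juv\,dt\Big\|\ls M'^{\,\epsilon}\min(\lambda^{\frac12},M^{\frac14})\|u\|_V\|v\|_V\,.$$
\end{lemma}
\begin{proof}
First let $f,g$ have frequencies $M,M'$ and Fourier supports in annuli of the form $k\le|\xi|<k+1$. We claim that $\|P_\lambda(fg)\|\ls\min(\lambda^{1/2},M^{1/4})\|f\|\|g\|$.

The bound $\lambda^{1/2}$ follows by decomposing into squares of side $\lambda$, each of which meets an annulus in area $O(\lambda)$. If $M\sim M'$, the Stein-Tomas theorem for the circle gives $\|f\|_6\ls M^{1/6}\|f\|$. Hence $\|f\|_4\ls M^{1/8}\|f\|$, and likewise for $g$. If $M\ll M'$, fix $|\zeta|\sim M'$ and $|\xi|=\varrho\le2M$. The condition $k\le|\zeta-\xi|<k+1$ confines $\cos\angle(\xi,\zeta)$ to an interval of length $O(1/\varrho)$, hence the angle to a set of measure $O(\varrho^{-1/2})$. So the convolution integral extends over a set of area $O(M^{1/2})$, and Cauchy-Schwarz proves the claim.

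Now extend $u,v$ by zero, with time Fourier transforms $\mathcal F_tu,\mathcal F_tv$. Then $\int uv\,dt=c\int\mathcal F_tu(\tau)\mathcal F_tv(-\tau)\,d\tau$. Decompose both factors into annuli, apply the claim, and sum over the annuli by Cauchy-Schwarz with the weights $\langle\tau\mp k\rangle^{(1-\epsilon)/2}$. This costs $M'^{\,\epsilon}$. Finally, $\|\langle\tau\mp|\nabla|\rangle^{(1-\epsilon)/2}\mathcal F_tu\|_{L^2_{\tau x}}\ls\|u\|_V$ by (V3).
\end{proof}

\section{Proof of Theorem \ref{Main}}
For a divergence-free complex vector field $e$ put
$$\T_J(e,u,v)=\int_J\!\int(e\cdot\nabla u)\,v\,dx\,dt=-\T_J(e,v,u)\,.$$
By duality this form controls both null forms $A^{df}\cdot\nabla\phi$ and $P(\bar\phi\nabla\phi)$. By antisymmetry we may always put the derivative on the scalar factor of lower frequency.

\begin{lemma}\label{Null}
Let $L=|J|\le1$ and let $e$ have frequency $\lambda$. Assume either that $u$ has frequency $M$ and put $\mu=\min(\lambda,M)$, or that $\widehat u$ is supported in $|\xi|\ge\lambda$ and put $\mu=\lambda$. Let $\gamma=\min((\mu L)^{1/2},(\lambda L)^{1/4})$. The estimate
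\begin{equation}\label{null}
|\T_J(e,u,v)|\ls\log(2\mu)\Big(\alpha\|\nabla u\|_*\|v\|_*+\gamma\|e\|_V\big(\|\nabla u\|_V\|v\|_*+\|\nabla u\|_*\|v\|_V\big)\Big)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha=(\mu L)^{1/2}\|e\|_V$;
\item[(b)] $u,v$ have frequencies $M\le M'$, and $\alpha=\lambda L\sup_{t,\xi}|\widehat F|$, where $F=(\partial_t\mp i|\nabla|)e$.
\end{itemize}
Moreover, if $e$ is a free wave and $\|u\|_\#=\|u\|_*+\|(\partial_t\mp i|\nabla|)u\|_{L^1_tL^2_x}$, then
\begin{equation}\label{free}
|\T_J(e,u,v)|\ls\mu^{\frac14}\|e\|_*\|\nabla u\|_\#\|v\|_\#\,.
\end{equation}
\end{lemma}
\begin{proof}
If $\mu L\le1$, Bernstein's inequality gives the bound $\mu L\|e\|_*\|\nabla u\|_*\|v\|_*$, which suffices. So let $\mu L>1$. Let $\iota_0,\iota_1,\iota_2$ be the signs and $\xi_0,\xi_1,\xi_2$ the Fourier variables of $e,u,v$, so that $\sum\xi_k=0$. Comparing the squares of $\iota_0|\xi_0|+\iota_1|\xi_1|$ and $|\xi_0+\xi_1|$ we obtain
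\begin{equation}\label{res}
\Big|\sum_k\iota_k|\xi_k|\Big|\gtrsim\mu\,\angle(\iota_0\xi_0,\iota_1\xi_1)^2\,.
\end{equation}
We apply a Whitney decomposition to the directions of $\iota_0\xi_0$ and $\iota_1\xi_1$, stopped at the scale $\theta_0\sim(\mu L)^{-1/2}$. The spatial integral becomes a sum of $O(\log2\mu)$ terms
$$\T^\theta(e,u,v)=\sum_{\kappa\sim\kappa'}\int(e_\kappa\cdot\nabla u_{\kappa'})\,v\,dx\,,\qquad\theta_0\le\theta\le1\,,\quad\theta\text{ dyadic}.$$
The arcs $\kappa,\kappa'$ have length $\sim\theta$ and distance $\ls\theta$, and their distance is $\gtrsim\theta$ if $\theta>\theta_0$.

Let $\omega_\kappa$ be the midpoint of $\kappa$. Split $\widehat{e_\kappa}$ further into squares $c$ of side $\mu$ and put
$$S_\theta(e)^2=\sum_{\kappa,c}\big(\|e_{\kappa,c}\|_\infty^2+\theta^{-2}\|\omega_\kappa\cdot e_{\kappa,c}\|_\infty^2\big)\,.$$
Since $\dv e=0$, we have $\|\omega_\kappa\cdot e_{\kappa,c}\|\ls\theta\|e_{\kappa,c}\|$. Hence Bernstein's inequality, (\ref{Str}), Minkowski's inequality and (V4) give
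\begin{equation}\label{S}
S_\theta(e)\ls\mu\|e\|\,,\qquad\|S_\theta(e)\|_{L^4_t}\ls\mu^{\frac12}\lambda^{\frac14}\|e\|_V\,.
\end{equation}
Expand $e_\kappa\cdot\nabla u_{\kappa'}$ in the basis $\omega_\kappa,\omega_\kappa^\perp$, and use $\|\omega_\kappa^\perp\cdot\nabla u_{\kappa'}\|\ls\theta\|\nabla u_{\kappa'}\|$. If $\mu=\lambda$ there are $O(1)$ squares. Otherwise $\widehat v$ may be restricted to an $O(\mu)$-neighbourhood of $-c$. Cauchy-Schwarz in $(\kappa,c)$ therefore yields
\begin{equation}\label{fixed}
|\T^\theta(e,u,v)|\ls\theta\,S_\theta(e)\|\nabla u\|\|v\|\,.
\end{equation}
By (\ref{S}), the term $\theta=\theta_0$ contributes $O(\gamma\|e\|_V\|\nabla u\|_*\|v\|_*)$.

Let $\theta>\theta_0$, and let $d$ be a small multiple of $\mu\theta^2$. Outside $J$ continue $e$ as a free wave and $u,v$ by zero. By (\ref{res}), $\int_\R\T^\theta(Q_{<d}e,Q_{<d}u,Q_{<d}v)\,dt=0$. It remains to integrate
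$$\T^\theta(Q_{\ge d}e,u,v)+\T^\theta(Q_{<d}e,Q_{\ge d}u,v)+\T^\theta(Q_{<d}e,Q_{<d}u,Q_{\ge d}v)\,.$$
We apply (\ref{fixed}), put the factor with $Q_{\ge d}$ in $L^2_t$, and note that $\theta d^{-1/2}\sim\mu^{-1/2}$. The first term gives $(\mu L)^{1/2}\|e\|_V\|\nabla u\|_*\|v\|_*$. In the other two we put $S_\theta(Q_{<d}e)$ and the remaining scalar factor in $L^\infty_t\times L^2_t$ or in $L^4_t\times L^4_t$. This gives the two bounds in $\gamma$ and proves (a).

For (b) we treat the first term differently. The mean value theorem for the profile gives $|\widehat{Q_{\ge d}e}|\ls d^{-1}\sup|\widehat F|$. The symbol is $O(\theta|\xi_1|)$, and on its support $|\xi_0\wedge\xi_1|=|\xi_0\wedge\xi_2|\ls\lambda M\theta$ and $|\xi_2|\gtrsim\max(\lambda,M)$. So $\xi_0$ ranges over a set of area $O(\lambda^2\theta)$ for fixed $\xi_1$, and of area $O(\mu^2\theta)$ for fixed $\xi_2$. Schur's test gives the factor $L\cdot\theta d^{-1}\cdot\lambda\mu\theta\sim\lambda L$.

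By Duhamel's formula it suffices to prove (\ref{free}) for three free waves on an arbitrary interval of length $L\le1$. In the term $\theta$ the time integral is then $O((\mu\theta^2)^{-1})$, by (\ref{res}) or because $\theta=\theta_0$. Young's inequality, with the Fourier transform of frequency $\mu$ in $L^1$, contributes $\mu\theta^{1/2}$, and the symbol contributes $\theta$. The result follows from $\sum_\theta\theta^{-1/2}\ls\mu^{1/4}$.
\end{proof}

\noindent{\bf Proof of part 1.}

\noindent{\bf Step 1: Change of gauge.} We impose the Coulomb condition at high frequencies and the temporal condition at low frequencies. Thus $A=A^{df}+b$, where $b\in\K^0$ has Fourier support in $|\xi|\le2$, and
\begin{equation}\label{red}
\begin{gathered}
D_0\phi=\psi\,,\qquad D_0\psi=(\nabla+iA)^2\phi-m^2\phi\,,\qquad\Box A^{df}=Pj\,,\\
\partial_tb=\nabla\Delta^{-1}\rho_{\le1}\,,\qquad A_0=-\Delta^{-1}\rho_{>1}\,.
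\end{gathered}
\end{equation}
Given data $(\phi_0,\phi_1,a^{df},a'^{df},a^{cf})$, put $\chi_0=\Delta^{-1}\dv a^{cf}_{>1}\in H^{l+1}$. Solve (\ref{red}) with $(\phi,\psi)(0)=e^{i\chi_0}(\phi_0,\phi_1)$, $b(0)=a^{cf}_{\le1}$ and the same data for $A^{df}$. Then
\begin{equation}\label{gauge}
(e^{-i\chi}\phi,\,e^{-i\chi}\psi,\,A^{df},\,\partial_tA^{df},\,b+\nabla\chi)\,,\qquad\chi=\chi_0-\int_0^tA_0\,dt'\,,
\end{equation}
solves (\ref{T}). Since $l>\max(0,s-1)$, the algebra $H^{l+1}$ acts by multiplication on $H^s$ and $H^{s-1}$. Hence these transformations are analytic in $\chi\in H^{l+1}$.

If $r<s$, let $W$ be the free wave with data $(a^{df}_{>1},a'^{df}_{>1})$. If $r\ge s$, let $W=0$. Write $|W|_r$ for the norm of its data in $H^r\times H^{r-1}$, and $A^{df}=W+B$. With $\Omega=\max(1,|\nabla|)$ put
$$\phi_\pm=\tfrac12(\phi\mp i\Omega^{-1}\psi)\,,\qquad B_\pm=\tfrac12(B\mp i\Omega^{-1}\partial_tB)\,.$$
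We always split $\phi=\phi_++\phi_-$ and $\psi=i\Omega(\phi_+-\phi_-)$, and likewise the potentials, before taking $V$-norms. The unknown $U=(\phi_\pm,B_\pm,b)$ satisfies
\begin{equation}\label{half}
\begin{aligned}
(\partial_t\mp i\Omega)\phi_\pm&=-\tfrac i2A_0\phi\mp\tfrac i2\Omega^{-1}\big(2iA\cdot\nabla\phi+i(\dv A)\phi\\
&\hspace{8em}-|A|^2\phi-iA_0\psi+(\Omega^2+\Delta-m^2)\phi\big)\,,\\
(\partial_t\mp i\Omega)B_\pm&=\mp\tfrac i2\Omega^{-1}\big((\Omega^2+\Delta)B-Pj\big)\,,\qquad\partial_tb=\nabla\Delta^{-1}\rho_{\le1}\,.
\end{aligned}
\end{equation}
Here $A^{df}\cdot\nabla\phi$ means $\dv(A^{df}\phi)$. We move the bounded operator $\Omega-|\nabla|$ to the right and denote the Duhamel integral of the right-hand side by $\mathcal N(U)$. In $\|U\|_{Y^s}$ the component $b$ is measured in $C^0_t\K^0$.

\smallskip\noindent{\bf Step 2: The contraction.} Let $\frac12<s_0<1$, $s_0\le s$, $L=|J|\le1$, and assume the lower bound in (\ref{cr}). We claim that
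\begin{equation}\label{tame}
\|\mathcal N(U)\|_{Y^s}\ls L^{\frac14}\big(1+|W|_r+\|U\|_{Y^{s_0}}\big)^2\|U\|_{Y^s}\,.
\end{equation}

\noindent{\it Terms containing $A_0$ or $b$.} With $n_s=\|\phi\|_{H^s}+\|\psi\|_{H^{s-1}}$, (\ref{Bern}) gives
\begin{equation}\label{A0}
\|A_0\|_{H^{s+s_0}}+\sup_{|\xi|\le2}|\widehat\rho\,|\ls n_{s_0}n_s\,,\qquad\|A_0\phi\|_{H^s}+\|A_0\psi\|_{H^{s-1}}\ls n_{s_0}^2n_s\,.
\end{equation}
The bound for $\widehat\rho$ controls $\partial_tb$ in $\K^0$. As $\widehat b\in L^1$, multiplication by $b$ or $\dv b$ is bounded on every Sobolev space. The remaining terms with $b$ are covered by
$$\|W\phi\|_{H^{s-1}}\ls\|W\|_{H^r}\|\phi\|_{H^s}\,,\qquad\|fg\|_{H^{s-1}}\ls\|f\|_{H^{s_0}}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{H^{s_0}}\,.$$

For the other nonlinear terms we use (V1) with a test function of frequency $\nu$. We measure $W$ with the exponent $r$, the factor of highest frequency among the others with $s$, and the rest with $s_0$. By the \emph{weight} of a dyadic term we mean the constant in front of these norms, without the power of $L$.

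\smallskip\noindent{\it The terms $B\cdot\nabla\phi$ and $P(\bar\phi\nabla\phi)$.} For input frequencies $M_1\le M_2$ and $\mu=\min(M_1,\nu)$, Lemma \ref{Null}(a) gives the weight
$$\nu^{s-1}\mu^{\frac12}\log(2\mu)M_1^{-s_0}M_2^{1-s}\ls(\nu/M_2)^{s-\frac12}M_1^{\frac12-s_0}\log(2M_1)\,,\qquad\nu\ls M_2\,.$$
This is summable by Schur's test.

\smallskip\noindent{\it The term $W_\lambda\cdot\nabla\phi_M$.} Lemma \ref{Null}(b) applies with $\alpha=0$. The weight is
$$\nu^{s-1}\lambda^{-r}M^{-s}\min(M,\nu)\min(\mu^{\frac12},\lambda^{\frac14})\log(2\mu)\,,\qquad\mu=\min(\lambda,M,\nu)\,.$$
If $\nu\ls M$, it is $\ls(\nu/M)^s\lambda^{1/4-r}\log(2\lambda)$, which is summable. If $M\ll\nu\sim\lambda$, it is largest for $M\sim1$, $\lambda^{1/2}$ or $\lambda$, up to the logarithm. The corresponding exponents of $\lambda$ are $s-1-r$, $\frac s2-\frac14-r$ and $\frac14-r$, and all are negative.

\smallskip\noindent{\it The terms $|A^{df}|^2\phi$ and $A^{df}|\phi|^2$.} Let the inputs have frequencies $M_1\le M_2\le M_3$ and exponents $a_1,a_2,a_3>\frac14$. Put the factors of frequencies $M_1$ and $\min(M_2,\nu)$ in $L^4_tL^\infty_x$, and the other two in $L^\infty_tL^2_x$. Since $\nu\sim M_3$ or $\nu\ll M_2\sim M_3$, the weight is
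\begin{equation}\label{cubic}
\ls M_3^{s-1}\cdot M_3^{-a_3}M_2^{\frac34-a_2}M_1^{\frac34-a_1}\,.
\end{equation}
This is bounded by a negative power of $M_3$ if
$$a_3>s-1\,,\qquad a_2+a_3>s-\tfrac14\,,\qquad a_1+a_2+a_3>s+\tfrac12\,.$$
The first condition holds because $a_3\in\{r,s\}$. The second holds because $a_2=a_3=r>\frac s2-\frac18$ unless one of $a_2,a_3$ equals $s$. The third holds because some $a_k$ equals $s$. This proves (\ref{tame}).

All these estimates are multilinear. The contraction principle therefore gives a unique $U\in Y^s([0,T])$, which depends analytically on $W$ and $U(0)$, with $T\le1$ depending only on their norms. The estimate (\ref{tame}) is linear in the highest norm, so that higher regularity persists as long as $\|U\|_{Y^{s_0}}$ is finite. In particular smooth data have smooth solutions.

\smallskip\noindent{\bf Step 3: $(A^{df},\partial_tA^{df})\in C^0_t(H^r\times H^{r-1})$.} Only the case $r>s$ needs proof, and then $W=0$. We test $Pj$ on $[0,t]$ against a free wave of frequency $\lambda$, and measure all inputs with the exponent $s$.

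Consider the null form with input frequencies $M_1\le M_2$, where $\lambda\ls M_2$. If $s\le1$, Lemma \ref{Null}(b) gives the weight $\lambda^{r-3/4}\log(2\lambda)M_2^{1-2s}$. If $s>1$, the right-hand side of the first equation of (\ref{half}) lies in $C^0_tH^s$, and (\ref{free}) gives the weight $\lambda^{r-1}M_1^{5/4-s}M_2^{-s}$. For $A^{df}|\phi|^2$ we obtain $M_3^{r-1-s}(M_1M_2)^{3/4-s}$, as in (\ref{cubic}). By $s>\frac12$ and the upper bound in (\ref{cr}), each weight is bounded by a negative power of the highest frequency. Finally, $b|\phi|^2\in C^0_tH^{r-1}$ since $r<\min(2s,s+1)$.

\smallskip\noindent{\bf Step 4: $\chi\in C^0_tH^{l+1}$.} We have to sum $\lambda^{l-1}\|P_\lambda\int_0^t\phi_{M_1}\bar\psi_{M_2}\,dt'\|_*$. Let $M\le M'$ be the numbers $M_1,M_2$ in increasing order. If $M_2\ls M_1$, Lemma \ref{Int} gives the weight
\begin{equation}\label{lw}
\lambda^{l-1}M^{1-s}M'^{\,\epsilon-s}\min(\lambda^{\frac12},M^{\frac14})\,.
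\end{equation}
The extreme cases are $(\lambda,M)\sim(M',1)$, $(M',M')$, $(M'^{1/2},M')$ and $(1,M')$. Up to $\epsilon$, the exponents of $M'$ are
$$l-1-s\,,\qquad l+\tfrac14-2s\,,\qquad\tfrac12(l+\tfrac32-4s)\,,\qquad1-2s\,.$$
All are negative. If $M_1\ll M_2$, we use
$$\phi_{M_1}\bar\psi_{M_2}=-\psi_{M_1}\bar\phi_{M_2}+\partial_t(\phi_{M_1}\bar\phi_{M_2})+i(A_0\phi)_{M_1}\bar\phi_{M_2}-i\phi_{M_1}(A_0\bar\phi)_{M_2}\,.$$
The first term has the weight (\ref{lw}). By (\ref{Bern}) and (\ref{A0}) the others have the weight $M'^{\,l-1-s}M^{1-s}$, which is smaller.

The expressions in Steps 3 and 4 are bounded and multilinear in quantities which depend analytically on the data. Part 1 now follows from (\ref{gauge}).

\medskip\noindent{\bf Proof of part 2.} Fix $T$ and $\frac12<\sigma<\min(s,r,1)$. We shall show that for every smooth solution of (\ref{red}) on $[0,T']$, $T'\le T$, the quantity
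\begin{equation}\label{ap}
\|(\phi,A^{df})(t)\|_{H^\sigma}+\|(\psi,\partial_tA^{df})(t)\|_{H^{\sigma-1}}+\|b(t)\|_{\K^0}
\end{equation}
is bounded in terms of $T$ and a bound for its initial value.

This suffices. Step 2 above then bounds $\|U\|_{Y^\sigma([0,T'])}$, and (\ref{tame}) with $s_0=\sigma$ bounds the higher norms. So smooth solutions exist on $[0,T]$, with $Y^s$ bounds which are uniform on the ball of data. A fixed number of applications of the local construction completes the proof.

\smallskip\noindent{\bf Step 1: The modified energy.} Let $\epsilon>0$ be small in terms of $\sigma$, and let $N$ be large. Constants may depend on $\epsilon$, $T$ and the bound for the data, but not on $N$. We write $X\la Y$ for $X\ls N^{C\epsilon}Y$ with an absolute constant $C$. Put
$$K=N^{1-\sigma+\epsilon}\,,\qquad w_\lambda=\max(1,\lambda/N)^{1-\sigma}\,,\qquad\beta_\lambda=K^2w_\lambda^2/\lambda\,,$$
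and choose a dyadic $\Lambda\sim KN^\epsilon$. Because $\sigma>\frac12$, we have $\Lambda\ll N^{1/2}$, and $\beta_\lambda$ decreases geometrically.

Let $I$ have the symbol $\vartheta(\xi/N)$, where $\vartheta>0$ is smooth and radial, equal to $1$ for $|\xi|\le1$ and to $|\xi|^{\sigma-1}$ for $|\xi|\ge2$. It is bounded on all $L^p$, uniformly in $N$. Write
$$\tilde f=If\,,\qquad[f,g]=\tilde f\tilde g-I(fg)\,,\qquad[f,g,h]=\tilde f\tilde g\tilde h-I(fgh)\,.$$
The electric field $E=\partial_tA-\nabla A_0=\partial_tA^{df}+\nabla\Delta^{-1}\rho$ satisfies $\partial_tE=\Delta A^{df}-j$, by charge conservation. We subtract the bounded static field $E^0=\nabla\Delta^{-1}\rho_{\le1}(0)$, so that $E-E^0\in L^2$. With $\tilde D=\nabla+i\tilde A$ and $\tilde D_0=\partial_t+i\tilde A_0$ define
$$\Hh=\tfrac12\big(\|\tilde\psi\|^2+\|\tilde D\tilde\phi\|^2+\|\tilde\phi\|^2+\|\tilde E-E^0\|^2+\|\nabla\tilde A^{df}\|^2\big)\,.$$
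Then $\Hh(0)\ls N^{2-2\sigma}=N^{-2\epsilon}K^2$. Let $j'=\im(\overline{\tilde\phi}\,\tilde D\tilde\phi)$. Applying $I$ to the equations gives
$$\tilde D_0\tilde\phi=\tilde\psi+R_1\,,\qquad\tilde D_0\tilde\psi=\tilde D^2\tilde\phi-m^2\tilde\phi+R_2\,,\qquad\partial_t\tilde E=\Delta\tilde A^{df}-j'+R_3\,,$$
where, with summation over the components $k=1,2$,
\begin{align*}
R_1&=i[A_0,\phi]\,,\qquad R_3=\im[\bar\phi,\nabla\phi]+[A,\phi,\bar\phi]\,,\\
R_2&=i[A_0,\psi]-2i[A_k,\partial_k\phi]-i[\dv b,\phi]+[A_k,A_k,\phi]\,.
\end{align*}
Since $\tilde D_0\tilde D-\tilde D\tilde D_0=i\tilde E$, we obtain, with real $L^2$ scalar products,
\begin{align*}
\Hh'&=(1-m^2)\langle\tilde\phi,\tilde\psi\rangle+\langle E^0,j'\rangle+\mathcal R\,,\\
\mathcal R&=\langle\tilde DR_1,\tilde D\tilde\phi\rangle+\langle R_1,\tilde\phi\rangle+\langle R_2,\tilde\psi\rangle+\langle R_3,\tilde E-E^0\rangle\,.
\end{align*}
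The first two terms of $\Hh'$ are $O(\Hh)$. We shall prove the implication
\begin{equation}\label{incr}
\Hh\le K^2\ \text{ on }[0,t]\quad\Longrightarrow\quad\Big|\int_0^t\mathcal R\,dt'\Big|\la K^3N^{-\frac12}=K^2N^{\frac12-\sigma+\epsilon}\,.
\end{equation}
For small $\epsilon$ and large $N$, Gronwall's lemma then improves the hypothesis to $\Hh\le\frac12K^2$. By continuity $\Hh\le K^2$ on $[0,T']$, and the first lines of Step 2 bound (\ref{ap}). From now on we work on an interval $[0,t]$ where $\Hh\le K^2$.

\smallskip\noindent{\bf Step 2: Consequences of the energy bound.} Integration in time and the diamagnetic inequality give
$$\|\tilde A^{df}\|_{H^1}+\|b\|_{\K^0}+\|\nabla\tilde A_0\|+\|\,|\tilde\phi|\,\|_{H^1}\ls K\,,\qquad\text{hence}\quad\|\nabla\tilde\phi\|\ls K^2\,.$$
We improve the last bound at high frequencies. Let $p=\log N$. Sobolev's inequality $\|h\|_p\ls p\|h\|_{H^1}$ and Bernstein's inequality give, for $\lambda\le N$,
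$$\|\tilde\phi\|_p+\|\tilde\phi_{\le\lambda}\|_\infty+\|\tilde A_{\le\lambda}\|_\infty\ls K\log N\,.$$
For $16\le\lambda\le N$ we also have $\|\tilde A_{>\lambda/8}\|_{2p/(p-2)}\ls K/\lambda$ and
$$\nabla\tilde\phi_{>\lambda}=P_{>\lambda}\big(\tilde D\tilde\phi-i\tilde A_{\le\lambda/8}\tilde\phi_{>\lambda/8}-i\tilde A_{>\lambda/8}\tilde\phi\big)\,.$$
Thus $z(\lambda)=\|\nabla\tilde\phi_{>\lambda}\|$ satisfies
$$z(\lambda)\ls K+\frac{K\log N}\lambda\big(z(\lambda/8)+K\big)\,.$$
For $\lambda\sim\Lambda$ the fraction is $O(N^{-\epsilon/2})$. Iterating $\lceil2/\epsilon\rceil$ times we find
\begin{equation}\label{high}
\|\nabla\tilde\phi_{>\lambda}\|\ls K\qquad(\lambda\gtrsim\Lambda)\,.
\end{equation}

We say that $f$ has \emph{degree} $k$ if
\begin{equation}\label{deg}
\|f_{\le\lambda}\|_\infty\la(Kw_\lambda)^k\ \text{ for all }\lambda\,,\qquad\|f_\lambda\|\la(Kw_\lambda)^k/\lambda\ \text{ for }\lambda\gtrsim\Lambda\,.
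\end{equation}
By the above, $\phi$, $A$ and $A_{>\Lambda}=A^{df}_{>\Lambda}$ have degree 1. Since $\|\psi_{\le\lambda}\|\ls Kw_\lambda$, we obtain for $\lambda\gtrsim\Lambda$
$$\|\rho_\lambda\|\la(Kw_\lambda)^2+\lambda\sum_{M\ge\lambda}\beta_M\ls(Kw_\lambda)^2\,.$$
Together with $\|\nabla\tilde A_0\|\ls K$ this shows that $\nabla A_0$ has degree 2 and that $\|A_0\|_\infty\la K$. The functions $\nabla\phi_{\le\Lambda}$, $\psi_{\le\Lambda}$, $\nabla A_{\le\Lambda}$, $\dv b$ and
$$G:=E-E^0-\partial_tA_{>\Lambda}=(E-E^0)_{\le\Lambda}-(\nabla A_0)_{>\Lambda}$$
have degree 2 as well.

\smallskip\noindent{\bf Step 3: Estimates at fixed time.} Let $F=\prod f_k$ be a product of two or three factors of total degree 3. Put $F^M=\prod(f_k)_{\le M}-\prod(f_k)_{\le M/2}$ for $M\gtrsim\Lambda$. If $\nu\sim M$, we estimate $P_\nu F^M$ with a factor of frequency $M$ in $L^2$ and the others in $L^\infty$. If $\nu\ll M$, two factors have frequency $\sim M$, and we use Bernstein's inequality from $L^1$. In both cases
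$$w_\nu^{-1}\|P_\nu F^M\|\la w_\nu^{-1}\nu K^3w_M^3M^{-2}\ls(\nu/M)^\sigma K\beta_M\,.$$
So $\|IF^M\|\la K\beta_M$. The expression $F^M$ formed with the $\tilde f_k$ obeys the same bound, by the $L^2\times L^\infty$ estimate. Only $M\gtrsim N$ contributes to the bracket. Hence, for $\lambda>\Lambda$,
\begin{equation}\label{prod}
\|IF_{>\Lambda}\|\la K^2\,,\qquad\|F_\lambda\|\la Kw_\lambda\beta_\lambda\,,\qquad\|[f_1,f_2,\dots]\|\la K\beta_N\,.
\end{equation}

Next let $a\in\{A_0,A_{\le\Lambda}\}$ and $g\in\{\psi,\nabla\phi\}$. For $\lambda\gtrsim\Lambda$ we have
$$\lambda\|a_\lambda\|+\|a_\lambda\|_\infty\la\beta_\lambda\,,\qquad\|g_{\le\lambda}\|_\infty\la K\lambda w_\lambda\,,\qquad\|\tilde g_{>\lambda}\|\ls K\,.$$
It follows that $\|I(a_\lambda g)\|+\|\tilde a_\lambda\tilde g\|\la K\beta_\lambda$. Indeed, for the frequencies $\gg\lambda$ of $g$ we put $a_\lambda$ in $L^\infty$ and use orthogonality, and the other frequencies are treated like $F^M$. If $a'$ has frequencies $\ll M$, then
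\begin{equation}\label{comm}
\big(a'Ig_M-I(a'g_M)\big)(x)=\int\!\!\int_0^1k_M(y)\,(y\cdot\nabla a')(x-\tau y)\,g_M(x-y)\,d\tau\,dy\,.
\end{equation}
Here $k_M$ is the kernel of $I$, smoothly localized to $|\xi|\sim M$, so that $\int|y||k_M|\,dy\ls(Mw_M)^{-1}$. If $a'$ is the part of $a$ with frequencies $\ll N$, then $[a',g_M]=0$ unless $M\gtrsim N$, and in that case (\ref{comm}) gives $\|[a',g_M]\|\la K^3/M$. Using also $\|a\|_\infty\la K$, we conclude that
\begin{equation}\label{prod2}
\|I(ag)_{>\Lambda}\|\la K^2\,,\qquad\|[a,g]\|\la K\beta_N\,.
\end{equation}
The second estimate uses the bounds for $g$ only for $\lambda\gtrsim N$. It therefore holds for $g=N\phi$, too.

\smallskip\noindent{\bf Step 4: Short time intervals.} For $J\subset[0,t]$ with $L=|J|\le1$ put
$$Z(J)^2=K^{-2}\sum_\pm\sum_{\lambda>\Lambda}(\lambda/w_\lambda)^2\big(\|\phi_{\pm,\lambda}\|_{V(J)}^2+\|A^{df}_{\pm,\lambda}\|_{V(J)}^2\big)\,.$$
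We apply (V1) to (\ref{half}) with $W=0$, and write
\begin{align}
\nonumber\nabla(A_0\phi)&=A_0\nabla\phi+\phi\nabla A_0\,,\\
\nonumber A\cdot\nabla\phi&=A_{\le\Lambda}\cdot\nabla\phi+A_{>\Lambda}\cdot\nabla\phi_{\le\Lambda}+A_{>\Lambda}\cdot\nabla\phi_{>\Lambda}\,,\\
\label{jsplit}P(\bar\phi\nabla\phi)&=P(\bar\phi\nabla\phi_{\le\Lambda})-P(\phi_{>\Lambda}\nabla\bar\phi_{\le\Lambda})+P(\bar\phi_{>\Lambda}\nabla\phi_{>\Lambda})\,.
\end{align}
By (\ref{prod}) and (\ref{prod2}), all terms other than the two null forms with both inputs above $\Lambda$ contribute $\la KL$ to $Z(J)$. For those two, with inputs $\Lambda<M_1\le M_2$ and output $\nu\ls M_2$, Lemma \ref{Null}(a) gives the weight
$$(\mu L)^{\frac12}\log(2\mu)\frac{w_{M_1}w_{M_2}}{w_\nu M_1}\ls L^{\frac12}\,\frac{w_{M_1}\log M_1}{M_1^{1/2}}\Big(\frac\nu{M_2}\Big)^{\sigma-\frac12}\,,\qquad\mu=\min(M_1,\nu)\,.$$
The sum of the middle factor over $M_1>\Lambda$ is $\la K^{-1/2}$. Therefore
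$$Z(J)\la1+KL+(KL)^{\frac12}Z(J)^2\,.$$
For a smooth solution $Z(J)$ depends continuously on $J$, and $Z\ls1$ if $J$ is a point. So $Z(J)\la1$ if $L\le K^{-1}N^{-C\epsilon}$. By (V2) we obtain, for all $L\le1$,
\begin{equation}\label{Z}
Z(J)\la(1+KL)^{\frac12}\,.
\end{equation}

We say that $u$ has \emph{size} $h$ if $\|u\|_*\la h$ and $\|u\|_{V(J)}\la(1+K|J|)^{1/2}h$ for all such $J$. By (\ref{high}), (\ref{Z}) and (V2), the functions $M\phi_M$ and $\psi_M$ have size $Kw_M$ for $M>\Lambda$. The functions $\nabla\tilde\phi_{>M}$ and $\tilde\psi_{>M}$ have size $K$ for $M\ge\Lambda$.

\smallskip\noindent{\bf Step 5: Long time intervals.} Let $\lambda>\Lambda$, $L_\lambda=\min(1,\lambda/K^2)$ and $|J|\le L_\lambda$. Then $1\le KL_\lambda\le(\lambda L_\lambda)^{1/2}$. Each term of (\ref{null}) contains at most one $V$-norm of a scalar factor. So if $e,u,v$ are as in Lemma \ref{Null}(a), and $\nabla u$, $v$ have sizes $h$, $h'$, then
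\begin{equation}\label{long1}
|\T_J(e,u,v)|\la(\lambda L_\lambda)^{\frac12}\log\lambda\;\|e\|_{V(J)}\,hh'\,.
\end{equation}
We apply this to the last term of (\ref{jsplit}), and (\ref{prod}) to the rest of $Pj$. Since
$$\sum_{M_2\gtrsim\lambda}\ \sum_{\Lambda<M_1\le M_2}K^2w_{M_1}w_{M_2}/M_2\la\beta_\lambda\qquad\text{and}\qquad(\lambda\beta_\lambda)^{\frac12}=Kw_\lambda\,,$$
(V1) gives
$$\lambda\|A^{df}_{\pm,\lambda}\|_{V(J)}\la Kw_\lambda\big(1+L_\lambda\beta_\lambda+(L_\lambda\beta_\lambda)^{\frac12}\log\lambda\big)\la Kw_\lambda\,.$$
In the last step we used $L_\lambda\beta_\lambda\le\min(1,(N/\lambda)^{2\sigma-1})$. Thus the potential does not suffer the loss in (\ref{Z}).

Now divide $[0,t]$ into $O(1/L_\lambda)$ such intervals and apply (\ref{long1}) again. For every scalar Fourier multiplier $q$ whose symbol is bounded by 1 at frequency $\lambda$, we obtain
\begin{equation}\label{long}
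|\T_{[0,t]}(qA^{df}_{\pm,\lambda},u,v)|\la\Gamma_\lambda\frac{Kw_\lambda}\lambda\,hh'\,,\qquad\Gamma_\lambda=\max(K,\lambda^{\frac12})\log\lambda\,.
\end{equation}

\smallskip\noindent{\bf Step 6: Proof of (\ref{incr}).} Terms of $\mathcal R$ which are $\la K^2\beta_N=K^4/N$ are acceptable, since $K\le N^{1/2}$. Step 3 gives $\|\nabla R_1\|+N\|R_1\|\la K\beta_N$. Hence $\|R_1\|_4\la N^{-1/2}K\beta_N$ and $\|\tilde DR_1\|\la K\beta_N$. By Step 3 all terms of $R_2$ and $R_3$ are also $\la K\beta_N$ in $L^2$, except for $[(A_k)_{>\Lambda},\partial_k\phi]$ and $[\bar\phi,\nabla\phi]$.

The latter is paired with $\tilde G+\partial_t\tilde A_{>\Lambda}$. We have
$$\int[\bar\phi,\nabla\phi]\cdot\tilde G\,dx=\int\tilde G\cdot\overline{\tilde\phi}\,\nabla\tilde\phi\,dx-\int I^2G\cdot\bar\phi\nabla\phi\,dx\,.$$
The parts in which all frequencies are $\ll N$ cancel. Otherwise two factors have frequency $\sim M\gtrsim N$. We put them in $L^2$ and the third factor in $L^\infty$. The total degree is 4, and each operator $I$ removes one factor $w_M$ from (\ref{deg}), at the cost of at most a logarithm in the $L^\infty$ bound. So both integrals are $\la\sum_{M\gtrsim N}K^2\beta_M\log M\la K^2\beta_N$.

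With $\T=\T_{[0,t]}$, it remains to sum over $\lambda>\Lambda$ the expressions
\begin{align*}
X_\lambda&=\T(\partial_t\tilde A_\lambda,\tilde\phi,\overline{\tilde\phi})-\T(I^2\partial_tA_\lambda,\phi,\bar\phi)\,,\\
X'_\lambda&=\T(\tilde A_\lambda,\tilde\phi,\overline{\tilde\psi})-\T(A_\lambda,\phi,I^2\bar\psi)\,.
\end{align*}
Split the second and third arguments into their parts $P_{\le\Lambda}$ and pieces of frequencies $M_1,M_2>\Lambda$. Let $M$ be the highest of the three frequencies. Only $M\gtrsim N$ contributes.

\smallskip\noindent Case 1: One scalar factor is a part $P_{\le\Lambda}$. By antisymmetry we may assume that it appears as $\nabla\phi_{\le\Lambda}$ or $\psi_{\le\Lambda}$, possibly conjugated. It is then $\la K^2$ in $L^\infty$. The other two factors have frequency $\sim M$, and the product of their $L^2$ norms is $\ls\beta_M$. The sum is $\la K^2\beta_N$.

\smallskip\noindent Case 2: The other terms of $X_\lambda$, and those of $X'_\lambda$ with $M_1\le64\lambda$. We apply (\ref{long}) to both summands. For $X_\lambda$ this gives
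\begin{equation}\label{term}
\Gamma_\lambda\frac K{w_\lambda}\min(M_1,M_2)\frac{Kw_{M_1}}{M_1}\frac{Kw_{M_2}}{M_2}\ls\Gamma_\lambda\frac{K^3w_M^2}{w_\lambda M}\,.
\end{equation}
For $X'_\lambda$ we have $\lambda\sim M$ and $\min(M_1,M_2)w_{M_1}\le M_1w_{M_2}$. We obtain the bound $\Gamma_\lambda K^3w_\lambda/\lambda$, which is comparable to the right-hand side of (\ref{term}).

\smallskip\noindent Case 3: The terms of $X'_\lambda$ with $M_1>64\lambda$. Their sum equals
$$\T\big(\tilde A_\lambda-A_\lambda,\tilde\phi_{>64\lambda},\overline{\tilde\psi}_{>\Lambda}\big)+\sum_{M_1>64\lambda}\int_0^t\!\!\int\big(A_\lambda\cdot I\nabla\phi_{M_1}-I(A_\lambda\cdot\nabla\phi_{M_1})\big)\overline{\tilde\psi}_{>\Lambda}\,.$$
The first term vanishes unless $\lambda\gtrsim N$. By (\ref{long}), with $u$ not dyadically localized, it is $\la\Gamma_\lambda K^3w_\lambda/\lambda$. This is (\ref{term}) with $M=\lambda$. The summands of the second term vanish unless $M_1\sim M\gtrsim N$. By (\ref{comm}) and (\ref{long}) they are $\la\Gamma_\lambda K^3w_\lambda/M$, which is again bounded by (\ref{term}).

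\smallskip For each $M\gtrsim N$ there are $O(\log^2M)$ terms in Cases 2 and 3. Since $K\le N^{1/2}$ and $\lambda^{1/2}/w_\lambda$ is increasing, $\Gamma_\lambda/w_\lambda\ls M^{1/2}w_M^{-1}\log M$. The total is therefore
$$\la K^3\sum_{M\gtrsim N}w_MM^{-\frac12}\log^3M\la K^3N^{-\frac12}\,.$$
This proves (\ref{incr}) and part 2.

\medskip\noindent{\bf Proof of part 3.} Let $\frac12<\sigma<\min(s,r,l,1)$. By (\ref{Bern}), all products in (\ref{T}) are continuous maps from $\Dd^{\sigma,\sigma,\sigma}$ to $H^{2\sigma-2}$, and (\ref{A0}) controls the low frequencies of $\nabla\Delta^{-1}\rho$. So limits of smooth solutions solve (\ref{T}).

Conversely, take any solution in $C^0_t\Dd^{\sigma,\sigma,\sigma}$. Then $\chi=\Delta^{-1}\dv A^{cf}_{>1}$ lies in $C^0_tH^{\sigma+1}\cap C^1_tH^{2\sigma}$. Now $H^{\sigma+1}$ acts by multiplication on $H^{\sigma-2}$, and $H^{2\sigma}$ acts on $H^{\sigma-1}$. Hence the product rule applies, by approximation, and inverting (\ref{gauge}) gives a solution of (\ref{half}) with $W=0$ and $\phi_\pm,A^{df}_\pm\in C^0_tH^\sigma$. By the uniqueness in Step 2 of part 1, it suffices to show that it belongs to $Y^\sigma(J)$ for all short intervals $J$.

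\smallskip\noindent{\bf Step 1: A first bound.} The right-hand sides of the wave equations in (\ref{half}) lie in $C^0_tH^{2\sigma-1}$. So the second estimate of (V1) gives
\begin{equation}\label{u1}
\|\phi_{\pm,\lambda}\|_V+\|A^{df}_{\pm,\lambda}\|_V\ls\lambda^{\frac{1-3\sigma}2}\,.
\end{equation}
In particular $\phi_\pm\in Y^{1/4}$.

\smallskip\noindent{\bf Step 2: $|\widehat{Pj}(t,\xi)|\ls|\xi|^{1-2\sigma}$ for $|\xi|\ge1$.} Since $P(\bar\phi\nabla\phi)=-P(\phi\nabla\bar\phi)$, the quadratic part is bounded by
$$\int\min(|\eta|,|\eta-\xi|)\,|\widehat\phi(\eta)|\,|\widehat\phi(\eta-\xi)|\,d\eta\ls|\xi|^{1-2\sigma}\|\phi\|_{H^\sigma}^2\,.$$
In $A|\phi|^2$ one factor has frequency $\gtrsim|\xi|$, and the product of the other two lies in $L^2$. This gives the bound $|\xi|^{-\sigma}\le|\xi|^{1-2\sigma}$.

\smallskip\noindent{\bf Step 3: Conclusion.} We apply Lemma \ref{Null}(b) to $e=A^{df}_{\pm,\lambda}$, $\lambda\ge2$. Step 2 gives $\alpha\ls L\lambda^{1-2\sigma}$, and (\ref{u1}) gives $\gamma\|e\|_V\ls L^{1/4}\lambda^{3(1-2\sigma)/4}$. So for some $\delta>0$ and all $u,v$ of frequencies $M,\nu$,
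$$|\T_J(A^{df}_\lambda,u,v)|\ls L^{\frac14}\lambda^{-\delta}\min(M,\nu)\|u\|_V\|v\|_V\,.$$
For $\lambda=1$ this is trivial.

Let $\mathcal L$ be the linear operator on pairs $(\phi_+,\phi_-)$ given by the Duhamel integrals of $\pm\Omega^{-1}(A^{df}\cdot\nabla\phi)$. By Schur's test its norm on $Y^a(J)$ is $O(L^{1/4})$ for each $0<a<1$. All other terms in the equation for $\phi_\pm$ lie in $C^0_tH^\sigma$, by (\ref{A0}) and because $3\sigma-2>\sigma-1$. So $(\phi_\pm)=h+\mathcal L(\phi_\pm)$ with $h\in Y^\sigma$.

For small $L$ the operator $\mathcal L$ is a contraction on both $Y^{1/4}$ and $Y^\sigma$. Therefore $(\phi_\pm)=\sum_n\mathcal L^nh\in Y^\sigma$. Finally $A|\phi|^2\in C^0_tH^{\sigma-1}$, and the estimate for $P(\bar\phi\nabla\phi)$ from part 1 gives $A^{df}_\pm\in Y^\sigma$. \qed

\section{Proof of Theorem \ref{Sharp}}
\noindent{\bf Proof of part 1.} We send two beams of opposite charge in opposite directions and pass to the geometric optics limit. For high frequency solutions in 3+1 dimensions see \cite{Sa}.

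Let $f\in C_0^\infty$ be real and $\phi_0=2\Omega^{-1/2}(e^{iNx_1}f)$. Then $\|\phi_0\|_{H^{1/2}}\sim\|f\|$, and $\|\phi_0\|_{H^s}\to0$ as $N\to\infty$ if $s<\frac12$. By Theorem \ref{Main} the solution of (\ref{T}) is global and smooth. It satisfies the wave equations of (\ref{half}) with $A_0=0$ and $W=0$. Put
$$v_\pm=e^{\mp iNt}e^{-iNx_1}\Omega^{\frac12}\phi_\pm\,,\qquad\Omega_N(\xi)=\max(1,|\xi+Ne_1|)\,.$$
We regard (\ref{T}) as a system for $(v_\pm,A^{df}_\pm,A^{cf})\in H^2\times H^{5/2}\times\K^{5/2}$. The factors $e^{iNx_1}$ cancel in all terms.

The symbols of the quadratic terms are combinations of
$$\frac{\xi+\eta+2Ne_1}{\Omega_N(\xi)^{1/2}\Omega_N(\eta)^{1/2}}\qquad\text{and}\qquad\frac{\Omega_N(\xi)^{1/2}}{\Omega_N(\eta)^{1/2}}\,,$$
where $\pm(\xi-\eta)$ is the frequency of $A$, $j$ or $\rho$. They are $O(\langle\xi-\eta\rangle^{1/2})$ uniformly in $N$, and they converge pointwise to $2e_1$ and $1$. The symbols of the cubic terms and of the mass term are bounded and tend to $0$. As $H^2$ is an algebra, we obtain multilinear bounds, uniformly in $N$, for the right-hand side of the $v_\pm$ equation in $H^2$, for $\rho$ and $j$ in $H^{3/2}$, and for $\sup_{|\xi|\le2}|\widehat\rho\,|$. The propagators $e^{\pm it(\Omega_N-N)}$ of $v_\pm$ converge strongly to $e^{\pm t\partial_1}$.

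After conjugation with the free propagators, the system is thus an ordinary differential equation in a Hilbert space,
$$y_N'=\sum_{|k|\le1}e^{2ikNt}F_{N,k}(t,y_N)\,,$$
with data independent of $N$. The $F_{N,k}$ are uniformly bounded and uniformly Lipschitz in $y$ on bounded sets. By dominated convergence they converge pointwise to maps $F_k$. The averaged equation $y'=F_0(t,y)$ corresponds to
\begin{gather*}
\partial_tv_\pm=\pm(\partial_1+iA_1)v_\pm\,,\qquad v_\pm(0)=f\,,\\
\partial_tA^{cf}=\nabla\Delta^{-1}(|v_-|^2-|v_+|^2)\,,\qquad\Box A^{df}=P\big((|v_+|^2+|v_-|^2)e_1\big)\,.
\end{gather*}
It has a global smooth solution $y$. Indeed $|v_\pm|^2=f^2(x\pm te_1)$, after which $A$ and $v_\pm$ solve linear equations.

By dominated convergence and the Riemann-Lebesgue lemma,
$$\int_0^t\Big(\sum_ke^{2ikNt'}F_{N,k}(t',y(t'))-F_0(t',y(t'))\Big)dt'\longrightarrow0\,.$$
By equicontinuity the convergence is locally uniform in $t$. Gronwall's lemma and a continuity argument now give $y_N\to y$ locally uniformly. Hence $\dv A(t)$ converges in $H^{3/2}$ to the function $h$ with
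$$\widehat h(\xi)=-2i\,\frac{1-\cos t\xi_1}{\xi_1}\,\widehat{f^2}(\xi)\,.$$
By Fatou's lemma $\liminf_N\|\dv A(t)\|_{H^{l-1}}\ge\|h\|_{H^{l-1}}$.

If $s<\frac12$, we take for $f$ a large multiple of a fixed nonzero function. If $s=\frac12\le l$, we keep $\|f\|$ small and fixed, and let $f^2$ tend to a multiple of the Dirac measure. Then $\|h\|_{H^{-1/2}}\to\infty$, because $\int\langle\xi\rangle^{-1}d\xi_2=\infty$. In both cases we finally choose $N$ large.

\medskip\noindent{\bf Proof of part 2.} Part 1 gives $s\ge\frac12$. The second and third derivatives of the solution map at $0$ are bounded multilinear maps, and on smooth data they are given by the Picard iterates. We test them with examples of Knapp type. The first of these is of the kind which underlies Zhou's threshold \cite{Z} for null forms in two dimensions.

Let $\omega=(m^2+|\xi|^2)^{1/2}$, and take scalar data whose free solutions have the form $e^{it\omega}f$. Polarization and duality give, for $t\le T$, $\zeta=\xi+\eta$ and $\widehat h$ supported in $|\xi|\ge1$,
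$$\Big|\int_0^t\!\!\iint q_k\,e^{it'\Phi_k}\,\widehat h(\xi)\widehat f(\eta)\overline{\widehat g(\zeta)}\,d\xi\,d\eta\,dt'\Big|\ls\|h\|_{H^{a_1}}\|f\|_{H^{a_2}}\|g\|_{H^{a_3}}\,.$$
Here $\Phi_2=\Phi_3=\omega(\eta)-\omega(\zeta)$, $\Phi_1=|\xi|+\Phi_2$, and
$$q_1=\frac{\xi\wedge\eta}{|\xi|}\,,\qquad q_2=\frac{\xi\cdot(\eta+\zeta)}{|\xi|}\,,\qquad q_3=\frac{\omega(\eta)+\omega(\zeta)}{|\xi|}\,.$$
The exponents $(a_1,a_2,a_3)$ are as follows:
\begin{itemize}
\item for $k=1$, both $(r,s,1-s)$ and $(1-r,s,s)$, from $A^{df}\cdot\nabla\phi$ and from $Pj$;
\item for $k=2$, $(l,s,1-s)$, from $2A^{cf}\cdot\nabla\phi+(\dv A^{cf})\phi$;
\item for $k=3$, $(-l,s,s)$, from $\nabla\Delta^{-1}\rho$.
\end{itemize}

Let $\widehat h,\widehat f,\widehat g$ be the characteristic functions of $X$, $Y$ and $X+Y$, where $X,Y$ are translates of one rectangle. If $t|\Phi_k|\le1$ and $q_k\sim q>0$ on $X\times Y$, it follows that
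$$t\,q\,|X|^{\frac12}\ls\sup_X\langle\xi\rangle^{a_1}\,\sup_Y\langle\eta\rangle^{a_2}\,\sup_{X+Y}\langle\zeta\rangle^{a_3}\,.$$
Put $\Sigma_1=[N,2N]\times[0,N^{1/2}]$, $\Sigma_2=[0,1]\times[1,2]$ and $\Sigma_3=[0,1]\times[0,N^{1/2}]$, and let $c>0$ be small. As $N\to\infty$ we obtain the following conditions.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|l}
k&X&Y&t&q&\text{condition}\\\hline
1&\Sigma_1&\Sigma_1+3N^{1/2}e_2&c&N^{1/2}&\frac14\le r\le2s-\frac14\\
1&\Sigma_2+Ne_1&\Sigma_2&c&1&s-1\le r\le s+1\\
2&[N,2N]^2&[N,2N]^2&c/N&N&l\ge0\\
2&\Sigma_2+Ne_1&\Sigma_2&c/N&N&l\ge s-1\\
3&\Sigma_2+Ne_1&\Sigma_2&c/N&1&l\le s+1\\
3&\Sigma_3+N^{1/2}e_2&\Sigma_3+Ne_1&c&N^{1/2}&l\le4s-\frac32\\
3&\Sigma_3+2Ne_1&\Sigma_3-Ne_1&c&1&l\le2s-\frac14
\end{array}$$

It remains to prove $r\ge\frac s2-\frac18$. Consider the part of the third iterate for $\phi$ which is quadratic in the free divergence-free potential $a$ and linear in the free scalar field $u$. Up to sign, its source is
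$$(a\cdot a)u+4a\cdot\nabla\,\mathcal G(a\cdot\nabla u)\,,$$
where $\mathcal G$ is the Duhamel operator of $\partial_t^2+\omega^2$. By bilinearity $a$ may be complex. Choose
$$\widehat a=e^{it|\xi|}\frac{\xi^\perp}{|\xi|}1_{\Sigma_1}\,,\qquad\widehat u=e^{it\omega}1_{\Sigma_2}\,,\qquad\widehat g=1_{\Sigma_1+\Sigma_1+\Sigma_2}\,,$$
and test against $e^{it\omega}g$ on $[0,c]$.

In the first term the phase is $O(1)$ and the symbol is $1+o(1)$. In the second term the inner product, $\mathcal G$ and the outer product contribute $O(1)$, $O(N^{-1})$ and $O(N^{1/2})$, so that it is negligible. We obtain $|\Sigma_1|^2\ls N^{2r+1-s}|\Sigma_1|^{3/2}$. Since $|\Sigma_1|=N^{3/2}$, this means $r\ge\frac s2-\frac18$. \qed

\end{document}
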